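\documentclass[12pt]{article}
\usepackage{amsmath}

\begin{document}
\title{Homodyne locking at the quantum limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the best possible frequency discriminator, and the best possible
frequency lock, for a lossy cavity with a given photon-number mean and variance.
Every scheme, including nonlinear and adaptive ones, obeys a logarithmic sum rule
that contains the loss limit, the sensitivity-bandwidth limit and the Bode--Fano
limit as special cases. In the bright-seed regime the rule is also sufficient: a
parametric network read by one homodyne detector realises any noise spectrum that
it allows. For a randomly drifting cavity we obtain the exact minimum of the
mean-square detuning, together with a servo that approaches it. With 10~dB of
intracavity anti-squeezing, the band in which the noise is within 10\% of the loss
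limit can be 7.7 times wider than for the best resonant single-mode squeezer.
\end{abstract}

Squeezed light improves gravitational-wave detectors and many other precision
measurements \cite{schnabel}. The cavities that generate or use it drift, and must
be held on resonance by feedback. Once technical noise has been removed, the
quality of the lock is set by the quantum noise of the error signal.

The usual error signals, such as that of Pound, Drever and Hall \cite{pdh}, are
derived from coherent light. Heurs \emph{et al.}\ showed that the squeezed phase
quadrature of a seeded optical parametric oscillator (OPO) can serve instead, which
gives a discriminator below the quantum noise limit \cite{heurs}. Intracavity
squeezing has since been developed as a sensing technique \cite{peano,korobko17},
optimised jointly with injected squeezing \cite{korobko23}, and extended to two
propagation directions \cite{vermeulen}. Two-mode squeezing with an auxiliary
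resonator has been proposed as a way to widen the sensitive band \cite{li,wurtz}.

Three limits on such devices are known. First, loss sets a noise floor
\cite{miao19,gorecki25}, which can be approached for a static detuning even with
noisy detectors \cite{gorecki26}. Roda-Salichs, Ko{\l}ody\'nski and Calsamiglia
recently turned this kind of floor into a tracking bound for arbitrary strategies
\cite{roda}. Their bound is that of an ideal sensor which sits on the floor at all
frequencies. Second, the photon-number variance limits the product of sensitivity
and bandwidth \cite{mizuno,twc,bentley}, but this limit takes no account of loss.
Third, the Bode--Fano limit accounts for both loss and bandwidth, but it applies to
passive networks and can be evaded by active ones \cite{fano,chaudhuri}.

Here we derive a single inequality that implies all three limits for a cavity, and
we show that homodyne locking can saturate it. We then use it to find the smallest
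residual detuning that any servo can achieve. To our knowledge the inequality, its
converse and this minimum are new. The bounds involve no linearisation. The
constructions that attain them use the bright-seed linearisation, as
Ref.~\cite{heurs} does, and assume ideal auxiliary optics and detection. The work
is entirely theoretical.

Consider a cavity mode $a$ with photon number $n=a^\dagger a$ and detuning
Hamiltonian $\Delta(t)n$, where $\hbar=1$. The detuning $\Delta=d-u$ is the
difference between a disturbance $d(t)$ and a classical correction $u(t)$. Photons
are lost at rate $\Gamma$ to an inaccessible vacuum bath. A \emph{scheme} is any
arrangement of drives, ancillas, interactions, measurements and feedback that has no
other access to $d$. It may be nonlinear and time dependent. Over a run of length
$T$, we require the time-averaged mean of $n$ to be at most $N$ and its
time-averaged variance to be at most $\sigma^2$. Both moments are evaluated for
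given $d$ and then averaged over $d$. We write
\begin{equation}
F_\infty=4N/\Gamma,\qquad V=\sigma^2/N,\qquad B=\Gamma V .
\end{equation}
The loss floor is $1/F_\infty$. The Fano factor $V$ is one for coherent light, and
for a bright field it measures the anti-squeezing of the amplitude quadrature.

Our benchmark is the resonant OPO of Ref.~\cite{heurs}, with injected squeezing
allowed as in Ref.~\cite{korobko23}. Put $a=\sqrt N+\delta a$,
$X=\delta a+\delta a^\dagger$ and $P=-i(\delta a-\delta a^\dagger)$. For a bright
seed the detuning Hamiltonian becomes $\sqrt N\Delta X$, the variance of $n$ is
$N\,\mathrm{Var}X$, and
\begin{align}
\dot X&=-\gamma X+\sqrt{2\kappa_s}\,X_s+\sqrt\Gamma X_l,\nonumber\\
\dot P&=-(2\kappa_s+\Gamma-\gamma)P+\sqrt{2\kappa_s}\,P_s
        +\sqrt\Gamma\,(P_l-\sqrt{F_\infty}\,\Delta).
\end{align}
Here $\kappa_s$ is the coupler decay rate, $\chi$ is the pump strength and
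$\gamma=\kappa_s+\Gamma/2-\chi$. Spectra are two-sided. The loss inputs $X_l,P_l$
have unit spectrum, and $X_s,P_s$ have spectra $g$ and $1/g$, so that
$V=(2\kappa_sg+\Gamma)/2\gamma$. The error signal is $\sqrt{2\kappa_s}P-P_s$. Its
noise $S_\Delta$, referred to the detuning, is given by
\begin{equation}
F_\infty S_\Delta(\omega)=1+\frac{(\gamma-\Gamma)^2+\omega^2}{2B\gamma-\Gamma^2}.
\label{opo}
\end{equation}

For a general scheme we replace $1/S_\Delta$ by an information spectrum. Perturb
the disturbance to $d+\epsilon v$. Let $J(v)$ be the quantum Fisher information
about $\epsilon$, at $\epsilon=0$, in everything accessible at time $T$, averaged
over $d$. This is a quadratic form in $v$. Define
\begin{equation}
F(\omega)=\frac{J(\cos\omega t)+J(\sin\omega t)}{T},\qquad f=F/F_\infty .
\end{equation}
By the quantum Cram\'er--Rao bound, a stationary linear discriminator has
$1/S_\Delta\le F$ in the limit of long runs.

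Our first result is that \emph{for every scheme and every $T$, $f\le1$ and}
\begin{equation}
\Lambda[f]\equiv\int_{-\infty}^{\infty}\frac{d\omega}{2\pi}\,
\ln\frac{1}{1-f(\omega)}\;\le\;B .
\label{sum}
\end{equation}
Since $-\ln(1-f)\ge f$, this implies the sensitivity-bandwidth limit
$\int F\,d\omega/2\pi\le4\sigma^2$. For $V=1$ it is the Bode--Fano limit, with the
assumptions of passivity and linearity removed.

To prove Eq.~(\ref{sum}) we may take $N$ and $\sigma^2$ to be the actual averages,
because $F_\infty\Lambda[F/F_\infty]$ decreases with $F_\infty$ and
$F_\infty B=4\sigma^2$. Purify the scheme and defer its measurements. The evolution
is then unitary, starting from a state $|\psi\rangle$ in which the bath field $A_l$
is in vacuum. In the Heisenberg picture the lost field is $\sqrt\Gamma a-A_l$. Its
photon flux $I(t)$ therefore satisfies
\begin{equation}
I(t)|\psi\rangle=\Gamma n(t)|\psi\rangle+\xi(t),\qquad
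\xi(t)=-\sqrt\Gamma A_l^\dagger(t)a(t)|\psi\rangle ,
\end{equation}
in the It\^o sense. Let $\nu(t)=[n(t)-\langle n(t)\rangle]|\psi\rangle$, with the
mean taken for given $d$. We regard $\nu$ and $\xi$ as vectors in a real Hilbert
space, whose inner product $(\cdot,\cdot)$ is the real part of the usual one,
averaged over $d$. The field $A_l(t)$ annihilates $|\psi\rangle$ and commutes with
all system operators at earlier times. Hence
\begin{equation}
(\xi(t),\xi(t'))=\Gamma\,\overline{\langle n(t)\rangle}\,\delta(t-t'),\qquad
(\xi(t),\nu(t'))=0\quad\text{for }t'\le t,
\label{causal}
\end{equation}
where the bar is the average over $d$.

We now use the freedom in the choice of purification, following
Refs.~\cite{escher,tsang13}. A phase shift $\epsilon\theta(t)/\Gamma$ applied to the
lost light changes nothing accessible. With this shift, the generator of $\epsilon$
is $\int(vn-\theta I/\Gamma)\,dt$. Four times its variance bounds $J$, so for every
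real $\theta(t)$,
\begin{equation}
J(v)\le4\,\Big\|\int_0^T\big[(v-\theta)\nu-\theta\xi/\Gamma\big]dt\Big\|^2 .
\label{gauge}
\end{equation}
To treat sines and cosines together, complexify the real Hilbert space and set
\begin{equation}
\tilde\xi=\frac{1}{\sqrt{\Gamma NT}}\int_0^Te^{-i\omega t}\xi\,dt,\qquad
\tilde\nu=\sqrt{\frac{\Gamma}{NT}}\int_0^Te^{-i\omega t}\nu\,dt .
\end{equation}
Then $\|\tilde\xi\|=1$, and Parseval's theorem gives
$\int\|\tilde\nu\|^2d\omega/2\pi=B$. Define $H=(\tilde\xi,\tilde\nu)$ and
$Z=\|\tilde\xi+\tilde\nu\|^2=1+2\,\mathrm{Re}H+\|\tilde\nu\|^2$. Apply
Eq.~(\ref{gauge}) to the real and imaginary parts of $v=e^{-i\omega t}$ and
$\theta=(1-z)e^{-i\omega t}$, and add the results. This gives
\begin{equation}
f\le\min_z\|z(\tilde\xi+\tilde\nu)-\tilde\xi\|^2=1-\frac{|1+H|^2}{Z}.
\end{equation}
Using $\ln Z\le Z-1$, we obtain
\begin{equation}
\ln\frac1{1-f}\le\|\tilde\nu\|^2-2\big[\ln|1+H|-\mathrm{Re}H\big].
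\label{point}
\end{equation}

It remains to show that the bracket has a non-negative integral, and this is where
causality enters. By Eq.~(\ref{causal}), $H$ is the value at $s=i\omega$ of a
function $H(s)=\int_0^Te^{-st}h(t)\,dt$. The kernel $h$ is square integrable, since
$|H|\le\|\tilde\nu\|$. The bracket is therefore subharmonic and bounded above in the
right half-plane. For real $s>0$, the Poisson inequality gives
\begin{equation}
s\big[\ln|1+H(s)|-H(s)\big]\le\frac1\pi\int\frac{s^2\,d\omega}{s^2+\omega^2}
\big[\ln|1+H(i\omega)|-\mathrm{Re}H(i\omega)\big].
\end{equation}
As $s\to\infty$ the left side is $O(sH(s)^2)$, which tends to zero for
square-integrable $h$. The bracket on the right is integrable, because it is
$O(|H|^2)$ at large $\omega$ and has at most finitely many logarithmic
singularities. Its integral is thus non-negative by dominated convergence, and
integrating Eq.~(\ref{point}) proves Eq.~(\ref{sum}).

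The last step is a form of Bode's sensitivity integral. The argument as a whole
parallels the theorem that feedback cannot raise the capacity of a white Gaussian
channel \cite{kzz}, with the lost light playing the part of the channel output.

Our second result is the converse. \emph{Let $f_0(\omega)$ be even and continuous,
with $0\le f_0<1$, with $\omega^2f_0$ convergent at infinity, and with
$\Lambda[f_0]<B$. In the bright-seed model there is a stable, finite, linear
network, read by one homodyne detector, that has $\mathrm{Var}X<V$ and
$1/S_\Delta\ge F_\infty f_0$ at every frequency.} The idea is to design a passive
matching network for a fictitious cavity whose loss rate is close to $B$, and then
to make the real cavity imitate that one.

In any fixed frequency unit, $(1+\omega^2)f_0$ is a continuous function of
$1/(1+\omega^2)$ on $[0,1]$. By the Weierstrass theorem there is an even rational
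$f$ with $\eta\le(1+\omega^2)(f-f_0)\le2\eta$. For small $\eta>0$ we have $f<1$ and
$B'\equiv\Lambda[f]<B$. Factorise $f=|r/p|^2$ and $1-f=|q/p|^2$ on $s=i\omega$. Here
$p$, $q$ and $r$ are real polynomials with all their zeros in the open left
half-plane, $p$ and $q$ are monic of degree $k$, and $r$ has degree $k-1$. The
matrix
\begin{equation}
U(s)=\frac1{p(s)}\begin{pmatrix}q(s)&-(-1)^kr(-s)\\ r(s)&(-1)^kq(-s)\end{pmatrix}
\end{equation}
is stable, is unitary on the imaginary axis, and equals the identity at infinity.
By the lossless bounded-real lemma \cite{anderson}, any such real rational matrix
can be written $U=1-C(s-A)^{-1}C^{T}$, with $A$ real and stable and
$A+A^T=-C^TC$. It thus describes a passive network of modes $m_j$, with
\begin{equation}
\dot m=Am+C^T(A_l,A_s)^T,
\label{passive}
\end{equation}
and outputs $Cm-(A_l,A_s)^T$. We take both inputs to be in vacuum.

Integrating $\ln|p/q|^2$ factor by factor shows that $q/p=1-B'/s+O(s^{-2})$. The
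first row of $C$ therefore has squared norm $B'$. After a rotation of the modes, the
first port couples only to $m_1$, through the operator $L_1=\sqrt{B'}\,m_1$.

Now add one more mode $b$, put $V'=B'/\Gamma$, and identify the real cavity mode as
\begin{equation}
\delta a=\sqrt{V'}\,m_1+\sqrt{|V'-1|}\;b^\sharp ,
\label{embed}
\end{equation}
where $b^\sharp=b^\dagger$ if $V'>1$ and $b^\sharp=b$ otherwise. In both cases
$[\delta a,\delta a^\dagger]=1$. Thus $m_1$ and $b$ are Bogoliubov combinations of
the cavity and one auxiliary resonator. The real loss operator is
$\sqrt\Gamma\,\delta a=L_1+L_2$, with $L_2=\sqrt{|B'-\Gamma|}\,b^\sharp$.

To the Hamiltonian of the passive network we add
$(L_2^\dagger L_1-L_1^\dagger L_2)/2i$, which is the interaction of a cascade
\cite{gough}. It contributes $+\sqrt{B'}L_2/2$ to $\dot m_1$, while the loss
contributes $-\sqrt{B'}(L_1+L_2)/2+\sqrt{B'}A_l$. The terms in $L_2$ cancel, so
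Eq.~(\ref{passive}) holds and $b$ does not act on the network. Finally, we damp $b$
at rate $\kappa_b$ through a separate port. That port carries squeezed vacuum whose
amplitude quadrature $X_d$ has spectrum $S_d$. Then
\begin{equation}
\dot X_b=-\Big(\kappa_b-\frac{B'-\Gamma}2\Big)X_b
\pm\sqrt{|B'-\Gamma|}\,X_1+\sqrt{2\kappa_b}\,X_d ,
\end{equation}
where $X_1$ is the amplitude quadrature of $L_1-A_l$. The phase quadrature $P_b$
decays at the same rate. Since $U$ is unitary, $X_1$ is unit white noise, and
\begin{equation}
\mathrm{Var}X_b=\frac{|B'-\Gamma|+2\kappa_bS_d}{2\kappa_b-B'+\Gamma}.
\end{equation}
This is arbitrarily small for large $\kappa_b$ and small $S_d$. The passive network
gives $\mathrm{Var}X_{m_1}=1$. Equation~(\ref{embed}) then yields
\begin{equation}
\mathrm{Var}X\le\big(\sqrt{V'}+\sqrt{|V'-1|\,\mathrm{Var}X_b}\,\big)^2<V
\end{equation}
for finite values of $\kappa_b$ and $1/S_d$.

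The detuning Hamiltonian $\sqrt N\Delta X$ drives only phase quadratures, so a servo
leaves this variance unchanged. It adds $-2\sqrt{NV'}\Delta$ to $\dot P_{m_1}$,
which is the same as replacing $P_l$ by $P_l-\sqrt{F_\infty}\Delta$. Homodyne
detection of the second port therefore gives the error signal
\begin{equation}
P_{\rm out}=\sqrt{F_\infty}\,\frac{r(s)}{p(s)}\,\Delta+\text{unit white noise}.
\label{error}
\end{equation}
Hence $1/S_\Delta=F_\infty f\ge F_\infty f_0$, as claimed. The Hamiltonian is
quadratic and the port couplings are linear. Such systems can be synthesised from
cavities, beamsplitters and parametric crystals \cite{nurdin}.

We next close the loop. Let $d$ be a random walk, that is, a Wiener process whose
variance grows at rate $D$, with a Gaussian initial value of variance $d_0^2>0$. Let
$M$ be the mean-square detuning averaged over the run. Define
\begin{equation}
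M_l=\sqrt{D/F_\infty},\qquad\omega_l=\sqrt{DF_\infty},\qquad
\beta=B/\omega_l,\qquad x=\omega/\omega_l .
\end{equation}
For this problem the bound of Ref.~\cite{roda} reads $M\ge M_l$ for long runs. Let
$f_*(x)$ be the positive root of the first equation below, with $\mu>0$ fixed by the
second:
\begin{equation}
f_*(f_*+x^2)=\mu(1-f_*),\qquad\int\frac{dx}{2\pi}\ln\frac1{1-f_*}=\beta .
\label{fstar}
\end{equation}
The integral increases continuously from zero to infinity with $\mu$, so $\mu$ is
unique.

Our third result is that \emph{every scheme has}
\begin{equation}
\liminf_{T\to\infty}M\;\ge\;M_*\equiv
M_l\int\frac{dx}{2\pi}\,\frac1{x^2}\ln\Big(1+\frac{x^2}{f_*(x)}\Big),
\label{mstar}
\end{equation}
\emph{and in the bright-seed model homodyne locks come arbitrarily close to $M_*$.}

The proof starts from the classical Wiener filter. Let $F$ be even, rational,
positive and bounded. Let $\Phi(s)$ be the real rational function with no zeros or
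poles in the closed right half-plane such that $\Phi(0)=1$ and
$|\Phi(i\omega)|^2=1+\omega^2/(DF)$. Put $K=1/\Phi$. If $K$ is applied to $d$ plus
noise of spectrum $1/F$, the mean-square error is
\begin{align}
\mathcal M[F]&=\int\frac{d\omega}{2\pi}
\Big[\frac{D|1-K|^2}{\omega^2}+\frac{|K|^2}{F}\Big]
=2D\int\frac{d\omega}{2\pi}\frac{1-\mathrm{Re}K}{\omega^2}\nonumber\\
&=D\Phi'(0)
=D\int\frac{d\omega}{2\pi}\frac1{\omega^2}\ln\Big(1+\frac{\omega^2}{DF}\Big).
\label{wiener}
\end{align}
The third equality follows by applying
$\int(1-\cos\omega t)\,\omega^{-2}d\omega=\pi t$ to the impulse response of $K$. The
fourth follows by applying $\int\ln(1+\alpha^2\omega^2)\,\omega^{-2}d\omega=2\pi\alpha$,
for $\mathrm{Re}\,\alpha>0$, to each factor of $\Phi$. We use the last expression to
define $\mathcal M$ for non-rational $F$. In particular
$M_*=\mathcal M[F_\infty f_*]$.

To approach $M_*$, build the network above for $f_0=(1-\eta)f_*$, take $\Phi$ for
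its spectrum $F_\infty f$, and use the servo
\begin{equation}
u=\frac{p(s)}{\sqrt{F_\infty}\,r(s)\,[\Phi(s)-1]}\,P_{\rm out}.
\end{equation}
This filter is strictly proper, and the loop is stable because $p$, $r$ and $\Phi$
have only left-half-plane zeros. By Eq.~(\ref{error}), $u$ is $K$ applied to $d$
plus noise of spectrum $1/(F_\infty f)$. Concavity of the logarithm then gives
$M=\mathcal M[F_\infty f]\le M_*/(1-\eta)$ in the steady state.

For the lower bound, take any scheme. Setting $\theta=0$ in Eq.~(\ref{gauge}) shows
that $J(v)=\|\int_0^Tv\ell\,dt\|^2$ for some square-integrable vector function
$\ell(t)$. Its spectrum $F$ is therefore continuous and vanishes at infinity. For
any square-integrable $v$ on the real line, with $v_\tau(t)=v(t-\tau)$, Parseval's
theorem gives
\begin{equation}
\frac1T\int_0^TJ(v_\tau)\,d\tau\le\int\frac{d\omega}{2\pi}F|\hat v|^2 .
\label{shift}
\end{equation}

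The correction $u(\tau)$ is a classical record whose distribution depends on $d$
only up to time $\tau$. The van Trees inequality \cite{gill}, applied along
$v_\tau$, therefore gives
\begin{equation}
\overline{\Delta(\tau)^2}\ge\frac{v(0^-)^2}
{v(-\tau)^2/d_0^2+D^{-1}\int_{-\infty}^0\dot v^2dt+J(v_\tau)}
\label{trees}
\end{equation}
for any $v$ that is smooth on $t<0$. The first two terms in the denominator bound
the prior information. They involve only the past of $v$. We may thus continue $v$
to $t>0$ however we like, and this freedom is what makes the bound tight.

Fix $\delta>0$ and choose an even rational $F_1$ with
$F+\delta\le F_1\le F+2\delta$, again by the Weierstrass theorem. Form $\Phi$ and
$K$ from $F_1$, and let $v(-t)$ have the two-sided Laplace transform $K/F_1$. Since
$1/F_1=D[1-\Phi(s)\Phi(-s)]/s^2$, we can write
\begin{equation}
\frac K{F_1}=D\,\frac{K(s)-1+\Phi'(0)s}{s^2}
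-D\,\frac{\Phi(-s)-1+\Phi'(0)s}{s^2}.
\end{equation}
Both terms are strictly proper and regular at $s=0$. The first has only
left-half-plane poles and the second only right-half-plane poles, so the first alone
determines $v$ on $t<0$. It gives $v(t)=D\int_{-t}^\infty e(t')\,dt'$, where $e$ is
the impulse response of $(1-K)/s$. Comparison with Eq.~(\ref{wiener}) now shows that
\begin{equation}
v(0^-)=\mathcal M[F_1]=\frac1D\int_{-\infty}^0\dot v^2dt
+\int\frac{d\omega}{2\pi}F_1|\hat v|^2 .
\end{equation}
It follows also that $\int v^2dt\le\mathcal M[F_1]/\delta$. Average
Eq.~(\ref{trees}) over $\tau$, using Jensen's inequality and Eq.~(\ref{shift}).
Since $\mathcal M$ decreases with its argument, the result is
\begin{equation}
M\ge\frac{\mathcal M[F+2\delta]}{1+1/(\delta Td_0^2)} .
\label{finite}
\end{equation}

The sum rule now bounds the numerator. Put $\eta=2\delta/F_\infty$ and
$G(f)=x^{-2}\ln(1+x^2/f)$. This function is convex and decreasing in $f$, so
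\begin{equation}
G(f+\eta)\ge G(f_*+\eta)+\big[G'(f_*)-G'(f_*+\eta)\big]f_*+G'(f_*)(f-f_*).
\label{tangent}
\end{equation}
Equation~(\ref{fstar}) says that $G'(f_*)=-1/[\mu(1-f_*)]$. The last term is
therefore at least $[\ln(1-f)-\ln(1-f_*)]/\mu$, whose integral is non-negative by
Eq.~(\ref{sum}). The other terms depend on neither the scheme nor $T$. As
$\eta\to0$, their integral over $dx/2\pi$ tends to $M_*/M_l$ by dominated
convergence, since $|G'(f_*)|f_*=1/(f_*+x^2)$ is integrable. Letting $T\to\infty$
and then $\delta\to0$ in Eq.~(\ref{finite}) proves Eq.~(\ref{mstar}). The same
argument with $\eta=0$ shows that $f_*$ minimises $\mathcal M$ under the sum rule.

The minimum has simple limits. A Lorentzian $f=c^2/(c_1^2+x^2)$ has a quadratic
$\Phi$, from which
\begin{equation}
(\mathcal M/M_l)^2=c_1^2/c^2+2/c,\qquad
\Lambda/\omega_l=c_1-\sqrt{c_1^2-c^2}.
\label{lorentz}
\end{equation}
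Equation~(\ref{fstar}) implies $\mu/(x^2+\mu+1)<f_*<\mu/(x^2+\mu)$. The left
inequality gives $\sqrt\mu\le\beta+1$, and the right one gives
$(M_*/M_l)^2\ge1+2/\sqrt\mu$. Also, $c=c_1=\beta$ obeys the sum rule. Thus
\begin{equation}
\sqrt{1+\frac2{\beta+1}}\le\frac{M_*}{M_l}\le\sqrt{1+\frac2\beta}.
\label{sandwich}
\end{equation}
The loss floor $M_l$ is therefore out of reach at any finite variance, and the
least possible excess is $M_l/\beta$ to leading order for large $\beta$.

In the lossless limit $M_l$ vanishes but $M_*$ does not. Here $\mu\to0$, and
$f_*(\mu^{1/4}x)/\sqrt\mu$ increases to the positive root $\phi$ of
$\phi(\phi+x^2)=1$. Changing the integration variable to $\phi$ gives
$\beta\sim I_0\mu^{3/4}$ and $M_*/M_l\sim3I_0\mu^{-1/4}$, where
$I_0=\pi^{-1}\int_0^1\sqrt{1/\phi-\phi}\,d\phi\approx0.5564$. Hence
\begin{equation}
M_*\to3I_0^{4/3}\Big(\frac{D^2}{4\sigma^2}\Big)^{1/3}
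\approx0.865\Big(\frac{D^2}{\sigma^2}\Big)^{1/3}.
\label{lossless}
\end{equation}

As an example, suppose that the discriminator noise must stay within a factor
$1+\varepsilon$ of the loss floor for $|\omega|\le W$, with $V\ge1$. The sum rule
and its converse give the supremum $W_*$ of the attainable bandwidths. Optimising
$\gamma$ in Eq.~(\ref{opo}) gives the best single-mode value $W_1$. They are
\begin{equation}
W_*=\frac{\pi\Gamma V}{\ln(1+1/\varepsilon)},\qquad
W_1=\Gamma\sqrt{\varepsilon^2V^2+\varepsilon(2V-1)} .
\end{equation}
For $\varepsilon=0.1$ and $V=10$, we find $W_*=13.1\,\Gamma$ and
$W_1=1.70\,\Gamma$. The ratio grows without bound as $\varepsilon\to0$. Part of this
gain is the familiar benefit of multi-pole matching, which gives $1.31\,\Gamma$
against $0.33\,\Gamma$ at $V=1$. What the construction adds is that the full
Bode--Fano bandwidth is multiplied by $V$.

For the lock itself, one auxiliary resonator is enough to beat every single-mode
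squeezer of Eq.~(\ref{opo}). With $y=\sqrt{2B\gamma-\Gamma^2}/B$,
Eqs.~(\ref{opo}) and (\ref{lorentz}) give the error of such a squeezer as
\begin{equation}
\Big(\frac{M}{M_l}\Big)^2=1+\frac14\Big(y-\frac wy\Big)^2+\frac2{\beta y},
\qquad w=1-\Big(1-\frac1V\Big)^2 .
\label{compare}
\end{equation}
The $k=1$ network imitates a passive cavity of loss rate $B$, so it approaches the
same expression with $w=1$. For every $V>1$ its minimum over $y$ is strictly
smaller. Indeed, if $y\ge1$, raising $w$ to one lowers the middle term. If $y<1$,
Eq.~(\ref{compare}) exceeds $1+2/\beta$, which is its value at $w=y=1$.

For $V\to\infty$ at fixed $\beta$, the best single-mode squeezer has
$(M/M_l)^2=1+\frac34(4/\beta)^{2/3}$. Its excess over the floor falls as
$\beta^{-2/3}$, compared with the optimal $\beta^{-1}$. Coming within 1\% of the
floor then takes $\beta\approx910$, whereas the two-mode lock needs
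$\beta\approx100$, or about one ninth of the photon-number variance. At equal
variance the gain in $M$ is modest. For $\beta=4$ the single-mode error is
$1.32M_l$, the two-mode error is below $1.21M_l$, and no scheme goes below
$1.18M_l$. Without loss the single-mode coefficient in Eq.~(\ref{lossless}) is
$\sqrt3/2\approx0.866$, so in that limit no scheme can improve on it by more than
0.2\%.

These designs have costs. The auxiliary modes must have negligible loss and drift.
Approaching the limit requires strong damping and squeezing of $b$, and the seed
must be bright compared with the resulting phase fluctuations. The output in
Eq.~(\ref{error}) has vacuum-level noise, so the network is optimised as a
discriminator and does not also deliver a squeezed beam at that port. None of these
restrictions affects the bounds (\ref{sum}) and (\ref{mstar}).

In summary, we have shown that the noise spectrum of any frequency discriminator
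built on a lossy cavity obeys one sum rule, whose budget is the loss rate times the
intracavity Fano factor. For a bright seed, homodyne detection of a suitable
parametric network realises every spectrum that the rule allows. The rule fixes the
minimum mean-square detuning of a randomly drifting cavity at all levels of loss,
and a homodyne lock approaches that minimum.

\begin{thebibliography}{99}
\bibitem{schnabel} R. Schnabel, Phys. Rep. \textbf{684}, 1 (2017).
\bibitem{pdh} R. W. P. Drever \emph{et al.}, Appl. Phys. B \textbf{31}, 97 (1983).
\bibitem{heurs} M. Heurs, I. R. Petersen, M. R. James, and E. H. Huntington,
``Homodyne locking of a squeezer,'' arXiv:0907.3323 (2009).
\bibitem{peano} V. Peano, H. G. L. Schwefel, Ch. Marquardt, and F. Marquardt,
Phys. Rev. Lett. \textbf{115}, 243603 (2015).
\bibitem{korobko17} M. Korobko, L. Kleybolte, S. Ast, H. Miao, Y. Chen, and
R. Schnabel, Phys. Rev. Lett. \textbf{118}, 143601 (2017).
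\bibitem{korobko23} M. Korobko, J. S\"udbeck, S. Steinlechner, and R. Schnabel,
Phys. Rev. A \textbf{108}, 063705 (2023).
\bibitem{vermeulen} S. M. Vermeulen, U. S. Koca, and L. McCuller, ``Bidirectional
internal squeezing for gravitational-wave detectors,'' arXiv:2605.16512 (2026).
\bibitem{li} X. Li \emph{et al.}, ``Broadband sensitivity improvement via coherent
quantum feedback with PT symmetry,'' arXiv:2012.00836 (2020).
\bibitem{wurtz} K. Wurtz \emph{et al.}, PRX Quantum \textbf{2}, 040350 (2021).
\bibitem{miao19} H. Miao, N. D. Smith, and M. Evans, Phys. Rev. X \textbf{9},
011053 (2019).
\bibitem{gorecki25} W. G\'orecki, F. Albarelli, S. Felicetti, R. Di Candia, and
L. Maccone, PRX Quantum \textbf{6}, 020351 (2025).
\bibitem{gorecki26} W. G\'orecki, F. Albarelli, S. Felicetti, and R. Di Candia,
``Criticality enables optimal quantum sensing with noisy detectors,''
arXiv:2612.51024.
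\bibitem{roda} E. Roda-Salichs, J. Ko{\l}ody\'nski, and J. Calsamiglia, ``Ultimate
limits for tracking stochastic signals with noisy quantum probes,''
arXiv:2612.37266 (2026).
\bibitem{mizuno} J. Mizuno, Ph.D. thesis, Universit\"at Hannover (1995).
\bibitem{twc} M. Tsang, H. M. Wiseman, and C. M. Caves, Phys. Rev. Lett.
\textbf{106}, 090401 (2011).
\bibitem{bentley} J. Bentley, H. Nurdin, Y. Chen, X. Li, and H. Miao, ``Designing
optimal linear detectors -- a bottom-up approach,'' arXiv:2110.07942 (2021).
\bibitem{fano} R. M. Fano, J. Franklin Inst. \textbf{249}, 57 (1950).
\bibitem{chaudhuri} S. Chaudhuri, K. Irwin, P. W. Graham, and J. Mardon, ``Optimal
impedance matching and quantum limits of electromagnetic axion and hidden-photon
dark matter searches,'' arXiv:1803.01627 (2018).
\bibitem{escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys.
\textbf{7}, 406 (2011).
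\bibitem{tsang13} M. Tsang, New J. Phys. \textbf{15}, 073005 (2013).
\bibitem{kzz} T. T. Kadota, M. Zakai, and J. Ziv, IEEE Trans. Inf. Theory
\textbf{17}, 368 (1971).
\bibitem{anderson} B. D. O. Anderson and S. Vongpanitlerd, \emph{Network Analysis
and Synthesis} (Prentice-Hall, 1973).
\bibitem{gough} J. Gough and M. R. James, IEEE Trans. Autom. Control \textbf{54},
2530 (2009).
\bibitem{nurdin} H. I. Nurdin, M. R. James, and A. C. Doherty, SIAM J. Control
Optim. \textbf{48}, 2686 (2009).
\bibitem{gill} R. D. Gill and B. Y. Levit, Bernoulli \textbf{1}, 59 (1995).
\end{thebibliography}

\end{document}
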